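\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\repo}{\mathcal{H}^+_0(\R)}
\newcommand{\XX}{\mathcal X^1(M)}
\newcommand{\UU}{\mathcal U}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On the equivalence of Komuro and rescaled expansivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that Komuro expansivity and rescaled expansivity are equivalent for $C^1$ generic vector fields on a closed manifold if and only if its dimension is not two. The first property implies the second for every Lipschitz velocity field, and no weaker modulus of continuity is enough. We also construct a smooth transitive flow on a three-manifold, with hyperbolic fixed points, that is rescaling expansive but not Komuro expansive.
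\end{abstract}
\maketitle

\section{Introduction}

The expansivity of Bowen and Walters \cite{BW} does not allow regular orbits to accumulate on a fixed point, and two weaker notions are used in that situation. Komuro \cite{K} introduced $k^*$-expansivity for the Lorenz attractor. Wen and Wen \cite{WW} introduced rescaled expansivity, in which distances are measured in units of the speed of the flow, and asked how the two notions are related. The definitions are recalled in \S\ref{secDef}.

The first answer is due to Artigue \cite{Ar}, who proved that a $k^*$-expansive flow with $C^1$ velocity field is rescaling expansive if it satisfies a condition called efficiency. Rojas, Wen and Yang \cite{RWY} removed this condition. The converse fails in several examples of \cite{Ar}, all of which have non-hyperbolic fixed points. Recently, Pacifico, Yang, Yang and Zheng \cite{PYYZ} proved that multisingular hyperbolic sets are $k^*$-expansive. They deduced, using \cite{WW,RWY}, that for $C^1$ generic vector fields the two notions agree on non-trivial isolated chain transitive sets. This does not cover the flow on the whole manifold unless it is chain transitive, since wandering orbits have to be separated too.

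Our main result, Theorem \ref{thmMain}, turns the implication of \cite{Ar,RWY} into a generic equivalence with no recurrence hypothesis: \emph{on a closed manifold of dimension at least three, a $C^1$ generic vector field is rescaling expansive if and only if it is $k^*$-expansive, and in this case it has no fixed points}. It follows that the two properties have the same $C^1$ interior, which is the set of quasi-Anosov fields (Corollary \ref{corRobust}). For BW-expansivity this description of the interior is due to Moriyasu, Sakai and Sun \cite{MSS}; see \cite{ArK,LOP} for kinematic expansivity. As in the work of Ma\~n\'e \cite{Ma}, the obstruction to expansivity is a tangency between stable and unstable leaves. The new point is that a fixed point produces such tangencies. Near it there are orbits whose velocity is almost the sum of a stable vector coming from an attractor and an unstable vector coming from a repeller.

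In \S\ref{secLip} we determine the regularity needed for the direct implication. It holds for Lipschitz velocity fields, with an asymptotically optimal expansivity constant (Theorem \ref{thmLip}), and it fails for every weaker modulus of continuity (Proposition \ref{propMod}).

In \S\ref{secEx} we examine the hypotheses of the main result. The generic equivalence is false on every closed surface, and in higher dimensions it is false for isolated invariant sets (Theorem \ref{thmSurf}). Finally, genericity cannot be replaced by the hyperbolicity of the fixed points, even for smooth transitive flows preserving a volume (Theorem \ref{thmEx}).

\section{Lipschitz flows}
\label{secLip}

Let $\phi$ be a flow on a compact set $\Lambda\subset\R^d$ with continuous velocity field $X\colon\Lambda\to\R^d$, and let $\dist$ be the Euclidean distance. Closed manifolds are assumed to be connected and smoothly embedded in some $\R^d$. The definitions below do not depend on the embedding.

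\subsection{Three forms of expansivity}
\label{secDef}
Let $\repo$ be the set of increasing homeomorphisms of $\R$ fixing $0$. For $x,y\in\Lambda$ and $h\in\repo$ consider the conditions
\begin{align}
&\dist(\phi_t(x),\phi_{h(t)}(y))\leq\delta\quad\text{for all }t\in\R,\label{eqClose}\\
&\dist(\phi_t(x),\phi_{h(t)}(y))\leq\delta\|X(\phi_t(x))\|\quad\text{for all }t\in\R,\label{eqResc}\\
&\phi_{h(t)}(y)\in\phi_{[-\epsilon,\epsilon]}(\phi_t(x)).\label{eqConc}
\end{align}

\begin{df}[\cite{BW,K,WW}]
The flow is \emph{BW-expansive}, \emph{$k^*$-expansive} or \emph{rescaling expansive} if for every $\epsilon>0$ there is $\delta>0$ such that, respectively,
\begin{itemize}
\item \eqref{eqClose} implies \eqref{eqConc} for all $t$,
\item \eqref{eqClose} implies \eqref{eqConc} for some $t$,
\item \eqref{eqResc} implies \eqref{eqConc} for all $t$.
\end{itemize}
\end{df}

The first property implies the second. If there are no fixed points, then $\|X\|$ is bounded away from zero and the first and third are equivalent.

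\subsection{The direct implication}
Assume that $X$ has Lipschitz constant $L>0$ and put $\epsilon_0=1/(2L)$. For $|s|\leq1/L$, Gronwall's inequality gives $\|\phi_s(z)-z\|\leq\|X(z)\|(e^{L|s|}-1)/L\leq2|s|\|X(z)\|$. Integrating $X(\phi_s(z))-X(z)$ we obtain
\begin{equation}
\label{eqTaylor}
\|\phi_s(z)-z-sX(z)\|\leq Ls^2\|X(z)\|\quad\text{if }|s|\leq 1/L.
\end{equation}
The next lemma is a quantitative form of the main step of \cite{RWY}, which is proved there for $C^1$ fields by means of flow boxes.

\begin{lem}
\label{lemProp}
Let $0<\epsilon\leq\epsilon_0$ and $0<\delta<\epsilon-L\epsilon^2$. If \eqref{eqResc} holds and $\phi_{h(t_0)}(y)\in\phi_{[-\epsilon_0,\epsilon_0]}(\phi_{t_0}(x))$ for some $t_0$, then \eqref{eqConc} holds for all $t$.
\end{lem}

\begin{proof}
If $x$ is fixed then $y=x$, so let $x$ be regular. Write $\phi_{h(t_0)}(y)=\phi_{t_0+s_0}(x)$ with $|s_0|\leq\epsilon_0$. The continuous function $s(t)=s_0+h(t)-h(t_0)-(t-t_0)$ satisfies $\phi_{h(t)}(y)=\phi_{s(t)}(\phi_t(x))$. If $\epsilon\leq|s(t)|\leq\epsilon_0$ for some $t$, then \eqref{eqResc} and \eqref{eqTaylor} give
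\[
\delta\geq|s(t)|-Ls(t)^2\geq\epsilon-L\epsilon^2,
\]
which is false. Hence $|s(t_0)|<\epsilon$, and by continuity $|s(t)|<\epsilon$ for all $t$.
\end{proof}

\begin{thm}
\label{thmLip}
A $k^*$-expansive flow with Lipschitz velocity field is rescaling expansive. Moreover, for all small $\epsilon>0$, every positive $\delta<\epsilon-L\epsilon^2$ satisfies the definition. If there is a regular point, then no $\delta>\epsilon+L\epsilon^2$ does.
\end{thm}

\begin{proof}
Let $\delta_0$ correspond to $\epsilon_0$ in the definition of $k^*$-expansivity. Suppose that $\epsilon<\epsilon_0$, $\epsilon\max\|X\|\leq\delta_0$ and $\delta<\epsilon-L\epsilon^2$. Then \eqref{eqResc} implies \eqref{eqClose} with constant $\delta_0$, and Lemma \ref{lemProp} applies.

For the last assertion take $x$ regular, $h(t)=t$ and $y=\phi_s(x)$ with $s$ slightly larger than $\epsilon$. By \eqref{eqTaylor}, condition \eqref{eqResc} holds with constant $s+Ls^2$, and no periodic orbit has period less than $1/L$. Thus \eqref{eqConc} fails.
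\end{proof}

\subsection{Weaker moduli of continuity}

\begin{prop}
\label{propMod}
Let $\omega$ be a concave modulus of continuity with $\omega(r)/r\to\infty$ as $r\to0$. There is a $k^*$-expansive flow on $[0,1]$ that is not rescaling expansive and whose velocity field satisfies $|X(z)-X(z')|\leq C\omega(|z-z'|)$ for some $C>0$.
\end{prop}

\begin{proof}
Multiplying $\omega$ by a constant, assume that $\omega(r)\geq r$ on $[0,1]$. For $n\geq1$ put $\omega_n(r)=\min\{nr,\omega(r)\}$ and $b_n=2^{-n}$. Given numbers $\eta_n>0$, define
\[
X(z)=\min\Big\{z(1-z),\ \inf_{n\geq1}\big(\eta_n+\omega_n(|z-b_n|)\big)\Big\}.
\]
Each $\omega_n$ is subadditive, so $X$ has modulus $\omega$. Since $0<X(z)\leq z(1-z)$ on $(0,1)$, it generates a flow with two fixed points and one regular orbit. This flow is $k^*$-expansive: for $x$ regular, use the time at which its orbit is at $1/2$.

There are intervals $I_n=[b_n-\ell_n,b_n]\subset(0,1)$, independent of the numbers $\eta_m$, on which $n(b_n-z)\leq X(z)\leq\eta_n+n(b_n-z)$. Choose $\eta_n$ so small that the midpoint $a_n$ of $I_n$ needs a time greater than $2$ to reach $b_n$. Let $H$ be an increasing homeomorphism of $[0,1]$, equal to the identity outside $I_n$, with $H(z)\geq z$ and $H(a_n)=\phi_2(a_n)$. Then $|H(z)-z|\leq X(z)/n$ for all $z$. Put $x=a_n$, $y=\phi_2(x)$ and define $h$ by $\phi_{h(t)}(y)=H(\phi_t(x))$. Condition \eqref{eqResc} holds with $\delta=1/n$, while \eqref{eqConc} fails for $t=0$ and $\epsilon=1$.
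\end{proof}

\section{The generic equivalence}
\label{secGen}

Let $M$ be a closed manifold and let $\XX$ be the space of its $C^1$ vector fields. A property is \emph{generic} if it holds on a residual set. In this section $n=\dim M\geq3$, and expansivity refers to the flow on all of $M$. In \S\ref{secTraps} and \S\ref{secTang} we give an open condition that excludes rescaled expansivity. In \S\ref{secStar} and \S\ref{secFix} we obtain this condition from a fixed point.

\subsection{Traps}
\label{secTraps}
For a linear map $T$ let $m(T)=\inf_{\|v\|=1}\|Tv\|$.

\begin{df}
A non-empty open set $U$ is a \emph{stable trap} of $X$ if $\phi_t(\overline U)\subset U$ for all $t\geq1$ and the compact set $K^s=\bigcap_{t\in\R}\phi_t(U)$ has a continuous invariant splitting $T_{K^s}M=E\oplus F$, into bundles of constant positive dimensions, such that
\begin{equation}
\label{eqPH}
\|D\phi_t|_{E_x}\|\leq Ce^{-\lambda t}\min\{1,m(D\phi_t|_{F_x})\}
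\end{equation}
for some $C,\lambda>0$ and all $x\in K^s$, $t\geq0$. Its \emph{basin} is $\bigcup_{t\in\R}\phi_t(U)$.
\end{df}

We use the following standard consequences of the cone criterion and the strong stable manifold theorem; see \cite[\S5]{HPS} and \cite[\S\S3--4]{AM}. Fix thin cone fields around $E$ and $F$ on a neighborhood of $K^s$.
\begin{itemize}
\item[(S1)] For all fields in a neighborhood of $X$, the set $U$ is a stable trap and $E$ extends to an invariant, exponentially contracted bundle $E^s$ on the basin. The space $E^s(x)$ is jointly continuous in the field and the point. It consists of the vectors whose iterates eventually remain in the cone around $E$. The iterates of any other vector eventually enter the cone around $F$ and remain there.
\item[(S2)] The bundle $E^s$ is tangent to an invariant family of local leaves $W^s_{loc}(x)$, which are $C^1$ discs varying continuously with $x$. There is $T>0$ such that, for $x$ near $K^s$, the map $\phi_T$ contracts $W^s_{loc}(x)$ by a factor smaller than $\|D_x\phi_T(v)\|$ for every unit vector $v$ in the cone around $F$.
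\end{itemize}

Let $B^s$ be the set of points $x$ of the basin with $X(x)\notin E^s(x)$. It is invariant, and the condition $x\in B^s$ is open in $(X,x)$. For $x$ in a compact set $D\subset B^s$, the vector $X(\phi_t(x))=D\phi_t(X(x))$ enters the cone around $F$ in bounded time. Thus (S2) gives $C>0$ such that
\begin{equation}
\label{eqLeaf}
\dist(\phi_t(x),\phi_t(y))\leq C\dist(x,y)\|X(\phi_t(x))\|
\end{equation}
for all $x\in D$, $y\in W^s_{loc}(x)$ and $t\geq0$.

An \emph{unstable trap} is a stable trap of $-X$. We denote the corresponding objects by $K^u$, $E^u$, $W^u_{loc}$ and $B^u$.

\begin{lem}
\label{lemB}
Every regular point of $K^s$ belongs to $B^s$. If the fixed points are hyperbolic, then $B^s$ is dense in the basin.
\end{lem}

\begin{proof}
The first part holds because $X$ is bounded, while the non-zero vectors of $E$ have unbounded backward iterates. Suppose that $x$ is regular and $X(x)\in E^s(x)$. The speed along its orbit decays exponentially, so the orbit converges to a fixed point $\sigma\in K^s$, with tangent lines approaching $E_\sigma$. Hence $x$ lies in the strong stable manifold of $\sigma$ tangent to $E_\sigma$. There are finitely many such manifolds, and they have positive codimension.
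\end{proof}

\subsection{Tangencies}
\label{secTang}
Fix a stable trap and an unstable trap. Let $\Sigma$ be a smooth disc of codimension one transverse to $X$, identified with an open subset of $\R^{n-1}$. For $*\in\{s,u\}$ and $w\in\Sigma\cap B^*$, the projection along $X(w)$ maps $E^*(w)$ isomorphically onto a subspace $N^*(w)\subset T_w\Sigma$.

\begin{lem}
\label{lemTang}
Let $D\subset\Sigma\cap B^s\cap B^u$ be a closed ball centered at $0$. Suppose that $N^s$ and $N^u$ have continuous sections $e^s$ and $e^u$ over $D$ such that $e^u$ does not vanish and
\[
\langle e^u(w)-e^s(w),w\rangle>0\quad\text{for all }w\in\partial D.
\]
Then $X$ has a neighborhood containing no rescaling expansive field.
\end{lem}

\begin{proof}
The hypotheses are open by (S1), so it is enough to consider $X$. Lift $e^*$ to a section $\tilde e^*$ of $E^*$. In a chart, write $W^*_{loc}(w)$ as a graph over $E^*(w)$, and for small $r>0$ take its point over $r\tilde e^*(w)$. Moving this point along the flow for a time $O(r)$ we reach a point $\gamma^*_r(w)\in\Sigma$. The maps $\gamma_r^*$ are continuous and
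\[
\gamma^*_r(w)=w+re^*(w)+o(r)
\]
uniformly on $D$. For small $r$, the field $\gamma^u_r-\gamma^s_r$ points outwards on $\partial D$. By Brouwer's theorem it vanishes at some $x\in D$.

Let $y=\gamma^u_r(x)=\gamma^s_r(x)$. Then $y\neq x$, and there are times $t^*=O(r)$ with $\phi_{t^*}(y)\in W^*_{loc}(x)$. Define $h\in\repo$ by $h(t)=t+t^s$ for $t\geq1$, $h(t)=t+t^u$ for $t\leq-1$, and linearly on $[-1,0]$ and $[0,1]$. By \eqref{eqLeaf} and its analogue for $-X$, condition \eqref{eqResc} holds with $\delta=O(r)$. On the other hand, there is $\epsilon>0$ such that distinct points of $\Sigma$ near $D$ are never joined by an orbit arc of duration at most $\epsilon$. So \eqref{eqConc} fails at $t=0$ for all small $r$.
\end{proof}

We will perturb in flow boxes. Suppose that $(t,w)\mapsto\phi_t(w)$ embeds $[0,\tau]\times\Sigma$ in a region where $X$ is smooth. Fix a smooth function $\beta$, supported in $(0,\tau)$, with integral $1$. For a smooth field $P$ supported in a fixed compact subset of $\Sigma$, let $X_P$ be equal to $\partial_t+\beta(t)P(w)$ in the box and to $X$ outside it. Then $\|X_P-X\|_{C^1}=O(\|P\|_{C^1})$. The orbit entering at $(0,w)$ leaves at $(\tau,g(w))$, where $g$ is the time-one map of $P$.

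Let $x\in\Sigma\cap B^s\setminus K^s$. This point is not periodic, and a neighborhood of it is uniformly attracted to $K^s$, which is disjoint from $\phi_{[0,\tau]}(x)$. Hence $x$ has a neighborhood $\Sigma'\subset\Sigma\cap B^s$ such that an orbit leaving $\phi_{[0,\tau]}(\Sigma')$ never returns to it. Suppose that $P$ is supported in $\Sigma'$ and that $X_P$ lies in the neighborhood given by (S1). Since $E^s$ is determined by positive orbits, we still have $\Sigma'\subset B^s$ for $X_P$, and
\begin{equation}
\label{eqBox}
N^s_{X_P}(w)=Dg(w)^{-1}N^s_X(g(w))\quad\text{for }w\in\Sigma'.
\end{equation}
In the same way, if $x\in B^u\setminus K^u$ and $\Sigma'$ is small, then $N^u_{X_P}=N^u_X$ on $\Sigma'$.

\subsection{Star flows}
\label{secStar}
A field is \emph{star} if all fixed points and periodic orbits of all nearby fields are hyperbolic. The next lemma is of a known type (compare \cite[Theorem B]{WW}), and we include its proof.

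\begin{lem}
\label{lemStar}
There is a residual set $\mathcal R_1\subset\XX$ in which every rescaling expansive field is star.
\end{lem}

\begin{proof}
Let $\mathcal O_k$ be the set of fields for which \eqref{eqResc} holds for some $\delta<1/k$, some $x,y$ on distinct hyperbolic periodic orbits, and some $h$ with $h(t+T)=h(t)+T'$, where $T,T'$ are positive multiples of the periods of $x,y$. This set is open.

Every field with a non-hyperbolic periodic orbit belongs to $\overline{\mathcal O_k}$. Indeed, by Franks' lemma for flows (see \cite{MSSumi}), a small perturbation makes the return map linear near this orbit, with a root of unity as an eigenvalue. Then other periodic orbits follow the given one as closely as we wish, and a further perturbation makes two of them hyperbolic.

Let $\mathcal R_1$ consist of the fields with hyperbolic fixed points that avoid all the nowhere dense sets $\partial\mathcal O_k$. A field of $\mathcal R_1$ that is not star belongs to every $\overline{\mathcal O_k}$, hence to every $\mathcal O_k$. So it is not rescaling expansive.
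\end{proof}

We say that $y$ is \emph{attainable} from $x$ if there are pseudo-orbits from $x$ to $y$ with arbitrarily small jumps. A \emph{quasi-attractor} is a chain recurrence class having a basis of open neighborhoods $U$ with $\phi_t(\overline U)\subset U$ for all $t>0$. The following results will be used.
\begin{itemize}
\item Conley \cite{Co}: from every point some quasi-attractor is attainable.
\item Bonatti and Crovisier \cite{BC}, in the version for vector fields (see \cite{SGW}): for a generic field, if $y$ is attainable from $x$, then every neighborhood of $x$ contains a point whose positive orbit meets any given neighborhood of $y$.
\item Shi, Gan and Wen \cite{SGW}: for a generic star field, every Lyapunov stable chain recurrence class other than a fixed or periodic sink is singular hyperbolic. In particular it has a splitting as in \eqref{eqPH}.
\item The connecting lemma \cite{Ha,WX}: let $z$ be neither fixed nor periodic for $X$, and let $\mathcal V$ be a neighborhood of $X$. There are $T,\rho>1$ with the following property for all small $r>0$. If $a,b$ lie outside $\Delta=\bigcup_{0\leq t\leq T}B(\phi_t(z),r)$, and the positive orbit of $a$ and the negative orbit of $b$ meet $B(z,r/\rho)$, then $b$ is on the positive orbit of $a$ for some $Y\in\mathcal V$ equal to $X$ outside $\Delta$.
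\end{itemize}

Call a hyperbolic fixed point $\sigma$ \emph{simple} if its eigenvalues are simple and only conjugate ones have the same real part. The fields with all fixed points simple form an open and dense set. Let $\lambda_-$ and $\lambda_+$ be the smallest and largest real parts, and let $V_-$ and $V_+$ be the corresponding real eigenspaces. Each of them is a line or a plane. Since $n\geq3$, we have $\lambda_-<\lambda_+$. If $\lambda_+>0$, let $W^+(\sigma)$ be the strong unstable manifold tangent to $V_+$.

\begin{lem}
\label{lemSep}
Let $\UU$ be an open set of star fields with simple fixed points, and let $\sigma$ be a fixed point with $\lambda_+>0$ that varies continuously on $\UU$. For an open and dense set of fields in $\UU$ there is a stable trap such that $W^+(\sigma)$ meets $B^s$.
\end{lem}

\begin{proof}
Openness follows from (S1) and the continuous dependence of compact parts of $W^+(\sigma)$ on the field.

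For density, take a generic $X\in\UU$, a point $z\in W^+(\sigma)\setminus\{\sigma\}$ and a quasi-attractor $Q$ attainable from $z$. The set $Q$ has a splitting as in \eqref{eqPH}. For a fixed sink this holds because it is simple and $n\geq3$, for a periodic sink we take $F=\R X$, and otherwise we apply \cite{SGW}. Such a splitting extends to the maximal invariant set of a small neighborhood. Thus $Q$ has arbitrarily small neighborhoods that are stable traps. If $z\in Q$, then $z\in B^s$ by Lemma \ref{lemB}.

Suppose that $z\notin Q$. Given $\mathcal V$, take $T,\rho$ from the connecting lemma and put $a=\phi_{-1}(z)$. Choose a positively invariant stable trap $U\supset Q$ and $r>0$ so small that $\overline\Delta$ is disjoint from $\overline U$ and from the closure of the negative orbit of $a$. By \cite{BC} the basin of $U$ meets $B(z,r/\rho)$, and by Lemma \ref{lemB} so does $B^s$. Hence the negative orbit of some $b\in U\cap B^s$ meets this ball. For the field $Y$ given by the connecting lemma we still have that $a\in W^+(\sigma)$, $U$ is a stable trap and $b\in B^s$. As $a$ and $b$ are on the same orbit of $Y$, the proof is complete.
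\end{proof}

\subsection{Fixed points}
\label{secFix}
Let $\mathcal S$ be the open set of star fields with at least one fixed point. Let $\mathcal N$ be the interior of the set of fields that are not rescaling expansive.

\begin{prop}
\label{propKey}
Every non-empty open set $\UU\subset\mathcal S$ meets $\mathcal N$.
\end{prop}

\begin{proof}
Shrinking $\UU$, assume that the fixed points are simple and vary continuously, and choose one of them, $\sigma$. Reversing time if necessary, assume that $\lambda_-<0$. So $\sigma$ is a saddle or a sink. Take $X\in\UU$ such that the conclusion of Lemma \ref{lemSep} holds for $-X$ and, in the saddle case, also for $X$.

These conditions are open. Hence we can assume that $X(z)=Az$ on a ball in a smooth chart centered at $\sigma$. If $V_-$ and $V_+$ are both planes, we can also assume that the imaginary parts of their eigenvalues have irrational ratio. Choose linear coordinates in which the real eigenspaces are orthogonal and $e^{tA}$ acts on each by similarities. Let $\pi_\pm$ be the orthogonal projections on $V_\pm$. Write $e^{tA}|_{V_\pm}=e^{\lambda_\pm t}R_\pm^t$, where $R_\pm^t$ is the identity or a rotation. As $t\to+\infty$,
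\begin{equation}
\label{eqAsym}
e^{-\lambda_+t}e^{tA}-R_+^t\pi_+\to0\quad\text{and}\quad e^{\lambda_-t}e^{-tA}-R_-^{-t}\pi_-\to0.
\end{equation}
The function $t\mapsto\|e^{tA}z\|^2$ is convex, so an arc of the linear flow with endpoints in the ball is an orbit arc of $X$. The ball contains a point $p\in V_-\cap B^u$ and, in the saddle case, a point $q\in V_+\cap B^s$.

\emph{Step 1. We can assume that $\pi_+E^u(p)\neq0$ and, in the saddle case, that $\pi_-E^s(q)\neq0$.}

These conditions are open, and are not affected if we slide $p$ and $q$ towards $\sigma$ along their orbits. So they can be obtained one after the other, and by symmetry we treat only the second. If $\sigma\in K^s$, then $V_-\subset E^s(\sigma)$, and the condition holds by continuity for $q$ near $\sigma$. If $\sigma\notin K^s$, then $q\notin K^s$. In this case take a flow box at $q$ and a field $P$ equal to $S(w-q)$ near $q$, where $S$ is a small matrix. By \eqref{eqBox}, $N^s(q)$ is replaced by $e^{-S}N^s(q)$. Since $\pi_-X(q)=0$, the desired condition is $\pi_-e^{-S}N^s(q)\neq0$, which holds for arbitrarily small $S$. The new field is linear on a smaller ball, into which we slide $p$ and $q$.

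\emph{Step 2. There are non-zero vectors $z_\pm\in V_\pm$ and positive numbers $r_j\to0$ such that the points $x_j=r_j(z_-+z_+)$ belong to $(B^s\setminus K^s)\cap(B^u\setminus K^u)$, and there are $u_j\in E^u(x_j)$ and $v_j\in E^s(x_j)$ with}
\[
u_j\to Az_+\quad\text{and}\quad v_j\to Az_-.
\]

Suppose that $\sigma$ is a saddle. By Step 1 we can take $u\in E^u(p)$ with $\|\pi_+u\|=\|Aq\|$, and with $\pi_+u=Aq$ if $V_+$ is a line. Likewise take $v\in E^s(q)$ with $\|\pi_-v\|=\|Ap\|$, and with $\pi_-v=Ap$ if $V_-$ is a line. By Kronecker's theorem there are $T_j\to+\infty$ such that
\[
R_+^{T_j}\pi_+u\to Aq\quad\text{and}\quad R_-^{-T_j}\pi_-v\to Ap.
\]
Write $T_j=a_j+b_j$ with $\lambda_-a_j=-\lambda_+b_j$, and put $r_j=e^{\lambda_-a_j}$. Passing to a subsequence, define $z_-=\lim R_-^{a_j}p$ and $z_+=\lim R_+^{-b_j}q$. By \eqref{eqAsym},
\[
p_j:=e^{-a_jA}x_j\to p\quad\text{and}\quad q_j:=e^{b_jA}x_j\to q.
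\]
Thus $x_j\in B^s\cap B^u$ for large $j$. Take $u_j'\in E^u(p_j)$ and $v_j'\in E^s(q_j)$ converging to $u$ and $v$. Again by \eqref{eqAsym},
\begin{align*}
u_j&:=e^{-\lambda_+a_j}e^{a_jA}u_j'=R_+^{a_j}\pi_+u+o(1)=R_+^{-b_j}Aq+o(1)\to Az_+,\\
v_j&:=e^{\lambda_-b_j}e^{-b_jA}v_j'=R_-^{-b_j}\pi_-v+o(1)=R_-^{a_j}Ap+o(1)\to Az_-.
\end{align*}
If $p$ were in $K^s$, then $\sigma\in K^s$ and the vectors $X(\phi_t(p))\in V_-\subset E_\sigma$ would remain in the cone around $E$ for large $t$. This would give $X(p)\in E^s(p)$, contrary to Lemma \ref{lemB}. So $p\notin K^s$, and similarly $q\notin K^u$. These sets are closed and invariant, hence $x_j\notin K^s\cup K^u$ for large $j$.

Suppose now that $\sigma$ is a sink. A small ball is a stable trap with $K^s=\{\sigma\}$, and $E^s=V_-$ on it. Take $u\in E^u(p)$ with $\pi_+u\neq0$, and $a_j\to+\infty$ such that both $R_\pm^{a_j}$ tend to the identity. Put $r_j=e^{\lambda_-a_j}$, $z_-=p$, $z_+=A^{-1}\pi_+u$ and $v_j=Ap$. Then $p_j=e^{-a_jA}x_j\to p$, and the vectors $u_j$ defined as above converge to $Az_+$. We have $x_j\in B^s\setminus K^s$ because $Ax_j\notin V_-$. Also $x_j\notin K^u$, because $K^u$ contains no sink.

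\emph{Step 3. The perturbation.}

Let $z=z_-+z_+$. Let $\Sigma$ be a small flat disc through $z$ orthogonal to $Az$, with Euclidean coordinate $w$ centered at $z$. Fix a flow box over $\Sigma$ for the linear field on $\R^n$. The vectors $Az_+$ and $-Az_-$ have the same projection $e\neq0$ on $T_z\Sigma$. Put $\ell(w)=\langle w,e\rangle/\|e\|^2$, and let $\psi$ be a smooth, compactly supported field on $\R^{n-1}$ equal to $\ell(w)w-\frac12\ell(w)^2e$ near the closed unit ball. On this ball $D\psi(w)e=w$. If $g_\eta$ is the time-$\eta$ map of $\psi$, then for small $\eta>0$
\begin{equation}
\label{eqOut}
\langle e-Dg_\eta(w)^{-1}e,w\rangle=\eta+O(\eta^2)>0\quad\text{whenever }\|w\|=1.
\end{equation}

For small $\rho>0$, the field $P(w)=\eta\rho\psi(w/\rho)$ has $C^1$ norm $O(\eta)$ and time-one map $w\mapsto\rho g_\eta(w/\rho)$. Let $Z$ be the term that it adds to the linear field in the flow box, and define $Y=X+r_jZ(\cdot/r_j)$. Homotheties commute with the linear flow, so $Y$ is a flow box perturbation of $X$ over the disc $r_j\Sigma$, which is centered at $x_j$. We identify this disc with $\Sigma$. Note that $\|Y-X\|_{C^1}=O(\eta)$ uniformly in $j$ and $\rho$. Fix $\eta$ so small that \eqref{eqOut} holds, $Y\in\UU$, and (S1) applies to $Y$ for both traps.

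Let $e_j^u$ and $e_j^s$ be continuous local sections of $N_X^u$ and $N_X^s$ on $r_j\Sigma$ whose values at $0$ are the projections of $u_j$ and $-v_j$. Both values tend to $e$ by Step 2. Fix $j$ so large that $e^u_j(0)\neq0$ and
\[
\langle e_j^u(0)-Dg_\eta(w)^{-1}e_j^s(0),w\rangle>0\quad\text{whenever }\|w\|=1.
\]
Since $x_j\notin K^s\cup K^u$, formula \eqref{eqBox} and its unstable counterpart apply for small $\rho$. They show that
\[
e^u(\rho w)=e^u_j(\rho w),\qquad e^s(\rho w)=Dg_\eta(w)^{-1}e^s_j(\rho g_\eta(w)),\qquad\|w\|\leq1,
\]
are sections of $N^u_Y$ and $N^s_Y$. By continuity, for small $\rho$ they satisfy the hypotheses of Lemma \ref{lemTang} on the ball of radius $\rho$. Therefore $Y\in\UU\cap\mathcal N$.
\end{proof}

\subsection{Generic and robust expansivity}
We now combine the previous results.

\begin{thm}
\label{thmMain}
Let $M$ be a closed manifold with $\dim M\geq3$. There is a residual set $\mathcal R\subset\XX$ such that for every $X\in\mathcal R$ the following are equivalent:
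\begin{enumerate}
\item[a)] $X$ is $k^*$-expansive,
\item[b)] $X$ is rescaling expansive,
\item[c)] $X$ has no fixed points and is BW-expansive.
\end{enumerate}
\end{thm}

\begin{proof}
By definition c) implies a), and a) implies b) by \cite{RWY} or Theorem \ref{thmLip}. By Proposition \ref{propKey} the set $\mathcal S\setminus\mathcal N$ is nowhere dense. Let $\mathcal R$ be its complement in $\mathcal R_1$. If $X\in\mathcal R$ is rescaling expansive, then it is star by Lemma \ref{lemStar}. It is not in $\mathcal N$, so it is not in $\mathcal S$. Hence $X$ has no fixed points, and c) follows.
\end{proof}

Recall that a field without fixed points is \emph{quasi-Anosov} if every non-zero normal vector has an unbounded orbit under the linear Poincar\'e flow.

\begin{cor}
\label{corRobust}
If $\dim M\geq3$, then the set of rescaling expansive fields and the set of $k^*$-expansive fields have the same interior in $\XX$, namely the set of quasi-Anosov fields.
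\end{cor}

\begin{proof}
A field with a fixed point is approximated by fields with a hyperbolic fixed point. Such points persist, so it is also approximated by fields of $\mathcal R$ with a fixed point, and these are not rescaling expansive. Thus the fields in either interior have no fixed points. For such fields the three notions of expansivity coincide, by \S\ref{secDef} and Theorem \ref{thmLip}. The interior of the set of BW-expansive fields is the set of quasi-Anosov fields \cite{MSS}.
\end{proof}

\section{Rescaling expansive flows that are not Komuro expansive}
\label{secEx}

In \S\ref{secFoci} we show that Theorem \ref{thmMain} extends neither to surfaces nor to isolated invariant sets. In \S\ref{secThree} we show that genericity is needed.

\subsection{Foci}
\label{secFoci}

\begin{prop}
\label{propFocus}
Let $\sigma$ be a hyperbolic fixed point of $X_0\in\XX$ whose stable space is a plane with non-real eigenvalues. A generic field $X$ near $X_0$ has the following property: for every $\epsilon>0$ there is $\delta>0$ such that \eqref{eqResc}, with $x,y$ in the stable manifold $W^s(\sigma_X)$, implies \eqref{eqConc} for all $t$.
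\end{prop}

\begin{proof}
Take a small ball around $\sigma$ in coordinates adapted to $D_\sigma X_0$. For $X$ in a neighborhood $\UU$ of $X_0$, the local stable manifold meets the boundary of this ball in a circle. This circle is transverse to $X$ within $W^s(\sigma_X)$ and meets each regular orbit of $W^s(\sigma_X)$ once. Parameterize it by a map $\iota_X$ defined on $\R/2\pi\Z$ and continuous in $X$. Put
\[
\Gamma(X,\xi,\xi')=\sup_{t\geq0}\frac{\dist\big(\phi_t(\iota_X(\xi)),\phi_{[-1,\infty)}(\iota_X(\xi'))\big)}{\|X(\phi_t(\iota_X(\xi)))\|}.
\]
These orbits converge uniformly to $\sigma_X$. So each quotient is continuous and $\Gamma$ is lower semicontinuous. For $c>0$ let $\mathcal G_k$ be the set of $X\in\UU$ such that $\Gamma(X,\xi,\xi')>c$ whenever $\xi$ and $\xi'$ are at least $1/k$ apart. It is open by compactness. We claim that it is dense, for some $c$ independent of $k$.

Given $X\in\UU$, perturb it to be linear near $\sigma_X$. After an affine change of coordinates, of distortion uniformly bounded on $\UU$, we have $X(z,v)=(\lambda z,Bv)$ near the origin of $\mathbb C\times\R^{\dim M-2}$, with $\lambda=-\alpha+i\beta$ and $\alpha>0$. Write $z=e^{\lambda t+i\theta}$. The orbits in the stable plane are the curves with $\theta$ constant. There is $\kappa>0$ such that parameters $\xi,\xi'$ at least $1/k$ apart give angles at least $\kappa$ apart.

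There is a smooth function $b(s,\theta)$, vanishing for $s\notin[0,1]$, such that any two solutions of $d\theta/ds=b(s,\theta)$ that start at least $\kappa$ apart are antipodal at some time. To see this, choose finitely many arcs such that every arc of length $\kappa$ contains one of them. Then take an isotopy that, for each arc in turn, stretches it to length $\pi$ and returns to the identity.

Let $\chi$ be a compactly supported smooth function equal to $1$ near $0$. For large $t_1$ and small $\eta>0$, add to $X$ the field
\[
\big(i\eta\,b(\eta(t-t_1),\theta)\,\chi(\|v\|/|z|)\,z,\ 0\big).
\]
Its $C^1$ norm is $O(\eta)$, because $dt$ and $d\theta$ are $O(1/|z|)$. The stable plane remains invariant, and on it $\dot t=1$ and $\dot\theta=\eta b(\eta(t-t_1),\theta)$. We assume that $|\eta b|\leq1$.

Consider two orbits with parameters at least $1/k$ apart, and let $z$ be the point of the first at a value of $t$ where they are antipodal. The points of the second in the linear region have the form $z'=-ze^{\lambda s+i\vartheta}$ with $|\vartheta|\leq|s|$. If $|s|\leq1/(1+|\beta|)$, then $z'/z$ has negative real part and $|z'-z|\geq|z|$. Otherwise, comparing moduli, $|z'-z|\geq(1-e^{-\alpha/(1+|\beta|)})|z|$. The rest of the second half-orbit is at distance at least $|z|$ from $z$ if $t_1$ is large. Since the speed at $z$ is at most $(|\lambda|+1)|z|$, the claim follows.

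Let $X\in\bigcap_k\mathcal G_k$, and suppose that $x,y\in W^s(\sigma_X)$ satisfy \eqref{eqResc} with $\delta<c$ small and $x$ regular. Take $t_0$ with $\phi_{t_0}(x)=\iota_X(\xi)$. From this time on, the orbit of $y$ stays in a slightly larger ball, so it lies in the local stable manifold of that ball. Hence $\phi_{h(t_0)}(y)=\phi_s(\iota_X(\xi'))$ for some $\xi'$ and $|s|\leq\min\{1,\epsilon_0\}$. Now \eqref{eqResc} gives $\Gamma(X,\xi,\xi')\leq\delta$, so $\xi=\xi'$. Lemma \ref{lemProp} ends the proof.
\end{proof}

\begin{thm}
\label{thmSurf}
Let $M$ be a closed manifold with $\dim M\geq2$. There is a non-empty open set $\UU\subset\XX$ such that each $X\in\UU$ has an isolated compact invariant set $\Lambda_X$ on which it is not $k^*$-expansive, while a generic $X\in\UU$ is rescaling expansive on $\Lambda_X$. If $\dim M=2$ we can take $\Lambda_X=M$.
\end{thm}

\begin{proof}
On a surface, take the gradient of a Morse function without saddle connections. Adding a rotation along the level curves near the extrema, make all sinks and sources foci. For every nearby field, each regular orbit converges to a sink in the future or to a source in the past. If \eqref{eqResc} holds, the orbit of $y$ converges to the same focus as the orbit of $x$. Thus Proposition \ref{propFocus}, applied to each sink of $X$ and of $-X$, shows that a generic nearby field is rescaling expansive.

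If $\dim M\geq3$, take a field with a normally hyperbolic repelling two-sphere, on which it is a north-south flow with a focus $\sigma$ at the attracting pole. For nearby fields this sphere persists as an isolated invariant set $\Lambda_X$ \cite{HPS}, formed by $W^s(\sigma_X)$ and a source. Again Proposition \ref{propFocus} applies.

In both cases $\Lambda_X$ has a relatively open set of orbits going from a source to a sink of the restricted flow. Nearby points on distinct orbits of this set stay close for all time, so the flow is not $k^*$-expansive.
\end{proof}

In particular, chain transitivity cannot be dropped from the generic equivalence of \cite{PYYZ}. On the circle a generic field has finitely many orbits and is $k^*$-expansive. Together with Theorems \ref{thmLip}, \ref{thmMain} and \ref{thmSurf}, this gives the following.

\begin{cor}
Rescaled expansivity and $k^*$-expansivity are equivalent for $C^1$ generic vector fields on a closed manifold $M$ if and only if $\dim M\neq2$.
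\end{cor}

\subsection{A transitive example}
\label{secThree}

\begin{thm}
\label{thmEx}
There is a transitive, volume preserving, $C^\infty$ flow on a closed three-manifold, with four fixed points, all hyperbolic, that is rescaling expansive but not $k^*$-expansive.
\end{thm}

As in the Anosov flow of Bonatti and Langevin \cite{BL}, we glue the boundary tori of a block with circular symmetry by a map exchanging their coordinates. The coding of the return map follows the anti-integrable method of Aubry and Abramovici \cite{AA}.

\begin{proof}
\emph{The block.} Let $f(u,s)=\sin^2u+s^2-\frac14$ and
\[
N=\{(u,s,\zeta)\in(\R/2\pi\Z)\times[-1,1]\times\mathbb C:|\zeta|^2=f(u,s)\}.
\]
As $0$ is a regular value of $f$, this is a compact connected three-manifold. It is bounded by the tori $T_\pm=\{s=\pm1\}$. The function $G=\cos u+if\sin u$ does not vanish on $N$. Put $w=\arg G$ and, where $\zeta\neq0$, $\theta=\arg\zeta$. Let $\chi(s)$ be a smooth function equal to $\pm1$ for $\pm s\geq\frac14$. Define $X$ by
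\[
\dot u=-2s\sin u\cos u,\qquad\dot s=f+2\sin^2u\cos^2u,\qquad\dot\zeta=(s+i\Omega)\zeta,
\]
where
\[
\Omega=2\cos w\,\big(\chi'(s)\,\dot s\log|\sin u|-2s\chi(s)\cos^2u\big).
\]
The function $\Omega$ is smooth on $N$ because $\sin u=0$ forces $|s|\geq\frac12$. A direct computation gives
\begin{equation}
\label{eqHam}
\dot f=2sf,\qquad\dot u=-|G|^2\partial_sw,\qquad\dot s=|G|^2\partial_uw.
\end{equation}
Thus $X$ is tangent to $N$, the function $w$ is a first integral, and the form $|G|^{-2}du\wedge ds\wedge d\theta$ is invariant. This form extends to a smooth volume form on $N$, since $df\wedge d\theta$ is twice the area form of the $\zeta$-plane.

We have $\dot s>0$ except at the four points with $\sin u=0$, $s=\pm\frac12$ and $\zeta=0$, which are fixed. In the local coordinates $(u,\zeta)$ their eigenvalues are $-2s$ and $s\pm2i$, so they are hyperbolic. The set $\{\sin w=0\}$ is the union of $\{f=0\}$ and $\{\sin u=0\}$. The first consists of two circles, formed by the fixed points and four connecting orbits. The second consists of two stable discs bounded by circles of $T_-$ and two unstable discs bounded by circles of $T_+$. On any other level of $w$ the function $\dot s$ has a positive minimum, so the orbits go from $T_-$ to $T_+$.

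\emph{The gluing.} On $T_\pm$ the map $u\mapsto w$ has degree one and positive derivative, and it is the same on both tori. So $(w,\theta)$ are coordinates on them, in which the flux form is $-dw\wedge d\theta$. Where $\sin u\neq0$, the function $\Omega$ is the derivative along the flow of $2\chi(s)\cos w\log|\sin u|$. Hence, along an orbit from $T_-$ to $T_+$, the angle $\theta$ increases by
\[
4\cos w\log|\sin u|=\tau(w)+b(w),\qquad\tau(w):=4\cos w\,(\log|\sin w|-1),
\]
where $u$ is evaluated on $T_\pm$. The function $b$ is smooth on the whole circle, because $|\sin u|=|\sin w||G|/f$ and $f>0$ on $T_\pm$. From $\tau'(w)=4(1/\sin w-\sin w\log|\sin w|)$ we get
\begin{equation}
\label{eqTau}
4\leq|\tau'(w)|\leq8/|\sin w|.
\end{equation}
Moreover, $\tau$ maps each of $(0,\pi)$ and $(\pi,2\pi)$ diffeomorphically onto $\R$.

Identify $(w,\theta)\in T_+$ with $(\theta-b(w),-w)\in T_-$, using flow collars to define the smooth structure. This map preserves $dw\wedge d\theta$. We obtain a smooth volume preserving flow on a closed manifold $M$, with a transverse torus $\mathbb T=T_-$ whose return map is
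\[
F(w,\theta)=(\theta+\tau(w),-w).
\]
A point of $\mathbb T$ has no next return exactly when $\sin w=0$, and no previous return exactly when $\sin\theta=0$. Only the orbits in the two circles $\{f=0\}$ miss $\mathbb T$.

\emph{Transitivity.} A bi-infinite orbit $(w_n,-w_{n-1})_{n\in\Z}$ of $F$ has a code $(J_n,k_n)_{n\in\Z}$, with $J_n\in\{(0,\pi),(\pi,2\pi)\}$ and $k_n\in\Z$, defined by
\begin{equation}
\label{eqCode}
w_n=(\tau|_{J_n})^{-1}(w_{n+1}+w_{n-1}+2\pi k_n).
\end{equation}
By \eqref{eqTau}, for any code the right side defines a contraction of $\prod_n\overline{J_n}$, with factor $\frac12$ in the supremum norm. So each code is realized by exactly one orbit. The same estimate shows that if two codes agree for $|n|\leq j$, then the corresponding points at $n=0$ are $O(2^{-j})$ apart. Since $F$ preserves area, almost every point of $\mathbb T$ has a bi-infinite orbit. Therefore a code whose positive half contains all finite words gives a positive orbit dense in $\mathbb T$. The corresponding orbit of the flow is dense in $M$.

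\emph{Failure of $k^*$-expansivity.} The constant code $((0,\pi),-k)$ gives a fixed point $(a_k,-a_k)$ of $F$ with $\tau(a_k)=2a_k-2\pi k$. Hence $a_k\to0^+$ as $k\to\infty$. Let $\gamma_k$ be the corresponding periodic orbit, parameterized by $s\in[-1,1]$. On it $u\in(0,\pi/2)$, and $f\sin u=|G|\sin a_k\to0$ uniformly. Since $f-\sin^2u=s^2-\frac14$, we have, uniformly in $s$,
\[
|\zeta|^2\to\max\{s^2-\tfrac14,0\}\quad\text{and}\quad\sin^2u\to\max\{\tfrac14-s^2,0\}.
\]
The positive orbit of $(0,0)\in\mathbb T$ covers the range $-1\leq s<-\frac12$, and its negative orbit covers $\frac12<s\leq1$. By the continuity of the flow, $\gamma_k$ converges uniformly on compact subsets of these ranges. As the limit of $|\zeta|$ is continuous and vanishes on $[-\frac12,\frac12]$, the curves $\gamma_k$ converge uniformly on $[-1,1]$. Matching points with the same $s$, we see that the distinct orbits $\gamma_k$ and $\gamma_{k+1}$ satisfy \eqref{eqClose} with $\delta\to0$.

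\emph{Rescaled expansivity.} Suppose that \eqref{eqResc} holds with $x$ regular and $\delta$ small. By Lemma \ref{lemProp} it suffices to obtain \eqref{eqConc}, with constant $\epsilon_0$, at one time. Below, $C$ denotes constants depending only on the flow. If $x\in\{f=0\}$, then the orbit of $y$ misses $\mathbb T$, so $y\in\{f=0\}$. In this case we use the time at which the orbit of $x$ has $s=0$.

Otherwise, let $x_n=(w_n,\theta_n)$ be the successive intersections of the orbit of $x$ with $\mathbb T$, indexed by an interval $I\subset\Z$. The flow is a product in a collar of $\mathbb T$, so the two orbits cross this collar together. Hence the intersections $y_n$ of the orbit of $y$ are indexed by the same $I$, and
\[
y_n=(w_n+d_n,\theta_n+c_n)\quad\text{with }|d_n|,|c_n|\leq C\delta.
\]
Moreover, the point matched with $x_n$ by $h$ lies in $\phi_{[-C\delta,C\delta]}(y_n)$. It remains to show that $x_n=y_n$. If $n=\max I$, then $\sin w_n=\sin(w_n+d_n)=0$, so $d_n=0$. Likewise $c_n=0$ if $n=\min I$. If $n-1\in I$, then $c_n=-d_{n-1}$.

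Let $n,n+1\in I$. Let $z=(u,-\frac12,\zeta)$ be the point with $s=-\frac12$ on the arc from $x_n$ to $x_{n+1}$. The point $z'=(u',s',\zeta')$ matched with $z$ lies on the arc from $y_n$ to $y_{n+1}$. At $z$ we have $|\zeta|=|\sin u|=:\varrho$. The equations of $X$ give $\|X(z)\|\leq C\varrho$, so $|u'-u|$ and $|\zeta'-\zeta|$ are at most $C\delta\varrho$. Consequently
\[
|G(z)||G(z')||\sin d_n|=\big|\cos u\,|\zeta'|^2\sin u'-\cos u'\,|\zeta|^2\sin u\big|\leq C\delta\varrho^3.
\]
Since $\varrho^3=|G(z)||\sin w_n|$, we obtain $|d_n|\leq C\delta|\sin w_n|$. Therefore $|\sin w|\geq|\sin w_n|/2$ between $w_n$ and $w_n+d_n$, and \eqref{eqTau} gives
\[
4|d_n|\leq|\tau(w_n+d_n)-\tau(w_n)|\leq C\delta.
\]
By the formula for $F$, this difference of values of $\tau$ is congruent to $d_{n+1}-c_n$ modulo $2\pi$. Both numbers are small, so they are equal, and $4|d_n|\leq|d_{n+1}|+|c_n|$. It follows that $4\sup_I|d_n|\leq2\sup_I|d_n|$. Thus all $d_n$ and $c_n$ vanish, as required.
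\end{proof}

\begin{rmk}
The perturbations in \S\ref{secGen} and \S\ref{secFoci} are small only in the $C^1$ topology. Our arguments do not decide whether the two notions are equivalent for $C^r$ generic fields with $r\geq2$, nor whether the residual set of Theorem \ref{thmMain} can be taken open.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AM} V. Ara\'ujo and I. Melbourne, \emph{Existence and smoothness of the stable foliation for sectional hyperbolic attractors}, Bull. Lond. Math. Soc. \textbf{49} (2017), 351--367.

\bibitem{ArK} A. Artigue, \emph{Kinematic expansive flows}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 390--421.

\bibitem{Ar} A. Artigue, \emph{Rescaled expansivity and separating flows}, arXiv:1801.08461 (2018).

\bibitem{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D \textbf{43} (1990), 199--219.

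\bibitem{BC} C. Bonatti and S. Crovisier, \emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. \textbf{158} (2004), 33--104.

\bibitem{BL} C. Bonatti and R. Langevin, \emph{Un exemple de flot d'Anosov transitif transverse \`a un tore et non conjugu\'e \`a une suspension}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 633--643.

\bibitem{BW} R. Bowen and P. Walters, \emph{Expansive one-parameter flows}, J. Differential Equations \textbf{12} (1972), 180--193.

\bibitem{Co} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.

\bibitem{Ha} S. Hayashi, \emph{Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows}, Ann. of Math. \textbf{145} (1997), 81--137.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

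\bibitem{K} M. Komuro, \emph{Expansive properties of Lorenz attractors}, The theory of dynamical systems and its applications to nonlinear problems (Kyoto, 1984), World Scientific, 1984, 4--26.

\bibitem{LOP} M. Lee, J. Oh and J. Park, \emph{Kinematic $N$-expansive flows}, arXiv:1802.03104 (2018).

\bibitem{Ma} R. Ma\~n\'e, \emph{Expansive diffeomorphisms}, Dynamical systems (Warwick, 1974), Lecture Notes in Math. 468, Springer, 1975, 162--174.

\bibitem{MSSumi} K. Moriyasu, K. Sakai and N. Sumi, \emph{Vector fields with topological stability}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3391--3408.

\bibitem{MSS} K. Moriyasu, K. Sakai and W. Sun, \emph{$C^1$-stably expansive flows}, J. Differential Equations \textbf{213} (2005), 352--367.

\bibitem{PYYZ} M. J. Pacifico, F. Yang, J. Yang and R. Zheng, \emph{Komuro expansivity and periodic orbit growth for multi-singular hyperbolic flows}, arXiv:2608.02186 (2026).

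\bibitem{RWY} A. Rojas, X. Wen and Y. Yang, \emph{Sufficient conditions for rescaling expansivity}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{33} (2024), 447--467.

\bibitem{SGW} Y. Shi, S. Gan and L. Wen, \emph{On the singular-hyperbolicity of star flows}, J. Mod. Dyn. \textbf{8} (2014), 191--219.

\bibitem{WX} L. Wen and Z. Xia, \emph{$C^1$ connecting lemmas}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5213--5230.

\bibitem{WW} X. Wen and L. Wen, \emph{A rescaled expansiveness for flows}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3179--3207.

\end{thebibliography}

\end{document}
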